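# Quantum Bayesian Networks and Proof-Nets: Soundness and Completeness via Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Di Guardia, Ehrhard and Faggian have shown that closed quantum proof-nets are sound and complete for quantum Bayesian networks. Their argument normalizes the proof-net, extracts a polarized core from the normal form, and applies the correctness criterion of polarized linear logic.

We prove the same theorem without any of these steps. The network is read directly from the boxes of the given net, and its acyclicity follows from one count of edges and nodes. The only graph-theoretic fact required is that a non-empty finite forest has fewer edges than nodes.

## 1 Introduction

A *quantum Bayesian network* (QBN) [12] describes an experiment by a directed acyclic graph whose nodes produce classical values or qubits. Connecting two such graphs may create a causal loop. To prevent this, Di Guardia, Ehrhard and Faggian [7] place the nodes, as *boxes*, inside a proof-net of multiplicative linear logic. Their key result is that the two formalisms agree. Each QBN is represented by a closed quantum proof-net (*completeness*), and each closed quantum proof-net denotes a marginal of a QBN (*soundness*).

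Soundness is the harder direction. The correctness of a proof-net constrains its *undirected* cycles, whereas a network must avoid *directed* cycles of dependencies. Moreover, a cut on a compound formula carries several dependencies at once, in both directions. A causal loop may therefore run through the same edge of the net many times.

**The existing proof.** In [7], this difficulty is removed by rewriting. The proof rests on four results, which are there stated as standard or cited:

1. cut reduction preserves correctness, terminates, and is confluent;
2. it preserves the semantics;
3. a normal net is a polarized net placed above the formula trees of its conclusions;
4. a polarized graph is correct exactly when its orientation by polarity is acyclic [13].

We know of no other proof of the theorem.

**The goal of this paper.** We give a complete proof that uses none of 1–4, nor sequentialization. It covers all closed quantum proof-nets, with arbitrary cuts, contractions and weakenings.

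**Contributions and challenges.** The central step is Lemma 3. Suppose there is a causal loop, and keep only the part of the net that it visits. Whenever this part branches at a ⅋-node, it also branches at the dual ⊗-node across a cut. Hence enough edges survive the deletion of one premise of each branching ⅋-node to form a cycle, which contradicts correctness.

We also treat a case passed over in [7]. A closed net can discard a qubit by weakening, while a QBN must send each qubit to some node. Lemma 5 removes such qubits by partial traces. The theorem itself is Theorem 7.

**Motivational example: the count.** Here is a reduced version of the ill-formed composition in [7]. One box reads $A$ and produces $C$, and a ⅋-node joins its conclusions into $A^- ⅋\, C^+$. A second box reads $C$ and produces $A$, and a ⊗-node joins its conclusions into $A^+\otimes C^-$. Cutting these two formulas creates a causal loop.

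The resulting graph has five nodes and six edges. After deleting a premise of the ⅋-node, five edges remain, so there is still a cycle and the graph is not a proof-net. We did not have to locate that cycle, and this is why the argument extends to every net.

## 2 Preliminaries

All notions in this section come from [7]. All graphs and families are finite.

### 2.1 Quantum factors

A **name** is either a binary random variable $X$, called *classical*, or a qubit $q$. A **register** is a finite set of qubits. A **Q-factor** with **scope** $\mathbf X\cup Q$ assigns to each valuation of the classical names $\mathbf X$ a positive operator on the state space of the register $Q$.

We work with matrix entries. Let each qubit range over the pairs $(i,j)\in\{0,1\}^2$ of a row index and a column index. A Q-factor is then a complex-valued function of the names in its scope.

Write $\mathsf S_Q$ for the plain sum over all values of the qubits in $Q$. Let $\delta_q(i,j)$ be $1$ if $i=j$ and $0$ otherwise, so that $\delta_Q=\prod_{q\in Q}\delta_q$ is the identity operator. The operations on Q-factors are as follows, with juxtaposition denoting pointwise multiplication.

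- The **sum-out** $\sum_X\phi$ adds up $\phi$ over the two values of $X$. For a qubit, it is the partial trace $\sum_q\phi=\mathsf S_q(\delta_q\phi)$. Sum-outs commute, and summing out a name outside the scope does nothing.
- The **product** is $\phi\odot\psi=\mathsf S_K(\phi\psi)$, where $K$ is the set of qubits common to the two scopes.

If no qubit lies in more than two scopes of a family $\Phi$, then multiplying in any order gives

$$\bigodot\Phi=\mathsf S_K\prod_{\phi\in\Phi}\phi,\qquad K=\{\text{qubits lying in two scopes}\}.\tag{1}$$

Appendix A checks this formula, and that the operations preserve positivity.

### 2.2 Quantum Bayesian networks

A **Q-cpt**, or *table*, is a Q-factor $\phi$ whose scope is partitioned into $\mathrm{in}(\phi)$ and $\mathrm{out}(\phi)$. The output is a single classical name or a non-empty register. For all values of the classical inputs, we require

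$$\sum_{\mathrm{out}(\phi)}\phi=\delta_J,\qquad J=\{\text{qubits of }\mathrm{in}(\phi)\}.\tag{2}$$

A **QBN** $\mathcal B$ is a directed acyclic graph whose nodes are classical names and pairwise disjoint non-empty registers. The edges leaving $X$ are labelled by $X$. The edges leaving $Q$ are labelled by non-empty registers that partition $Q$. Each node carries a table, whose output is that node and whose input is the set of names on its incoming edges. The **semantics** $(\!|\mathcal B|\!)$ is the product of these tables.

The tables determine the graph: there is an edge $\phi\to\psi$, labelled by $\mathrm{out}(\phi)\cap\mathrm{in}(\psi)$, when this set is non-empty. A QBN is thus the same thing as a family of tables satisfying four conditions.

- **(N1)** The outputs are pairwise disjoint, and no qubit belongs to two inputs.
- **(N2)** Each name in an input belongs to some output.
- **(N3)** The relation $\to$ is acyclic.
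- **(N4)** Each qubit in an output belongs to some input.

### 2.3 Quantum proof-nets

Formulas are built with ⊗ and ⅋ from positive atoms $a^+$ and negative atoms $a^-$, where $a$ is a name. The negation $F^\perp$ exchanges $+$ with $-$ and ⊗ with ⅋. Each occurrence of a subformula in $F$ therefore has a **dual occurrence** in $F^\perp$.

We consider graphs with edges labelled by formulas and nodes of the following kinds. Premises are drawn above a node and conclusions below it.

| Node | Premises | Conclusions |
|---|---|---|
| axiom | none | $a^-,\ a^+$ |
| box | none | $a_1^-,\dots,a_k^-,\ P$ |
| cut | $F,\ F^\perp$ | none |
| ⊗ | $F,\ G$ | $F\otimes G$ |
| ⅋ | $F,\ G$ | $F\,⅋\,G$ |
| contraction c | $X^-,\ X^-$ | $X^-$ |
| weakening w | none | $a^-$ |

In a box, $P$ is either $X^+$ or a tensor of atoms $q^+$, and no name is repeated. For both axioms and boxes, we call the negative conclusions **inputs** and the positive conclusion the **output**.

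Each edge is a conclusion of exactly one node and a premise of at most one. The edges that are not premises are the **conclusions** of the graph $\mathcal R$, and we write $\mathcal R\vdash\Delta$ when $\Delta$ lists their labels. The graph is a **proof-net** if it is **correct**: each undirected cycle contains both premises of some ⅋-node or c-node.

**Definition 1 (Quantum proof-net).** A **quantum proof-net** (qpn) is a proof-net $\mathcal R\vdash\Delta$ with a table for each box, such that the family $\Phi_{\mathcal R}$ of these tables satisfies (N1). The input and output of each table consist of the names in the inputs and output of its box. The qpn is **closed** if every atom of $\Delta$ is positive and classical. Writing $\mathrm{Nm}$ for the set of names that occur, its **semantics** is

$$[\![\mathcal R]\!]=\sum_{\mathrm{Nm}(\mathcal R)-\mathrm{Nm}(\Delta)}\ \bigodot\Phi_{\mathcal R}.$$

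## 3 Wires

Throughout this section, $\mathcal R$ is a closed qpn. We call its axioms and boxes **sources**.

From any edge there is a unique way to descend through ⊗-, ⅋- and c-nodes, always passing from a premise to the conclusion. The descent is finite, since otherwise it would yield a cycle using only one premise of each node. It ends at a cut or at a conclusion of $\mathcal R$.

**Definition 2 (Wire).** Take an input $a^-$ of a source $t$, and follow this occurrence of $a^-$ downwards. Since $\mathcal R$ is closed, it reaches a cut. Pass to the dual occurrence $a^+$ in the other premise, and follow it upwards, choosing at each ⊗- or ⅋-node the premise that contains it. Formulas shrink along the way, and conclusions of c- and w-nodes contain no positive atom. So we arrive at the output of a source $s$.

The path traversed is the **wire** of the input, and we write $s\rightsquigarrow t$.

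The two halves of a wire lie above different premises of its cut. A wire therefore uses the conclusion and exactly one premise of each ⊗-, ⅋- or c-node that it meets.

**Lemma 3 (Acyclicity).** *The relation $\rightsquigarrow$ is acyclic.*

*Proof.* Suppose that $s_1\rightsquigarrow\cdots\rightsquigarrow s_n\rightsquigarrow s_1$, with $n\ge1$ and the $s_i$ distinct. Choose a wire for each step. The end edges of these wires are one input and the output of each $s_i$, so **no two of the wires share an end edge**.

Let $H$ be the union of the wires, a subgraph of $\mathcal R$. Each node of $H$ has degree at least $2$, because it is interior to a wire or is one of the $s_i$. Call a ⊗-, ⅋- or c-node a *fork* if both its premises are in $H$. A fork has degree $3$. Its premises lie on two different wires, which run together from the fork down to a cut.

*No c-node is a fork.* Below such a node, the two wires would follow the same occurrence of $X^-$. They would coincide from there on, and so share an end edge.

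*There are at least as many ⊗-forks as ⅋-forks.* Let $v$ be a ⅋-fork with conclusion $F\,⅋\,G$. One of its two wires follows an atom of $F$, and the other an atom of $G$. The formula $F\,⅋\,G$ persists as a subformula down to their cut. In the other premise of that cut, the wires follow atoms in the two halves of the dual occurrence $F^\perp\otimes G^\perp$.

Trace this occurrence upwards. Both wires accompany it, so it cannot reach a conclusion of a source, which would be a shared end edge. It cannot reach a c- or w-node either, since it is not atomic. It thus reaches a ⊗-node $v^*$ that introduces it. The wires take different premises of $v^*$, so $v^*$ is a fork.

The map $v\mapsto v^*$ is injective. Indeed, $v^*$ determines the cut and the occurrence $F^\perp\otimes G^\perp$, and $v$ is the unique node introducing the dual occurrence.

*The count.* Let $p$ be the number of ⅋-forks. At least $2p$ nodes of $H$ have degree $3$, so adding up degrees gives

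$$|E(H)|\ \ge\ |V(H)|+p.$$

Delete one premise of each ⅋-fork. The remaining graph has at least as many edges as nodes, and hence contains a cycle. No ⅋-node or c-node has both its premises on this cycle, contradicting correctness. ∎

**Corollary 4.** *The family $\Phi_{\mathcal R}$ satisfies (N1), (N2) and (N3).*

*Proof.* Condition (N1) holds by definition. Let $a^-$ be an input of a box. Its wire leads to a source whose output contains $a^+$. If that source is an axiom, continue with the wire of its input, which is again labelled $a^-$. By Lemma 3 no source is visited twice, so we end at a box whose output contains $a^+$. This proves (N2).

By (N1), this box is the only one producing $a$. Every edge $\phi\to\psi$ is therefore realized by a non-empty $\rightsquigarrow$-chain between the corresponding boxes, and Lemma 3 gives (N3). ∎

## 4 Quantum Bayesian Networks and Quantum Proof-Nets

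**From quantum proof-nets to QBNs.** Condition (N4) can fail in a closed qpn, for instance when a box with output $q^+$ is cut against a weakening. Call a qubit **unread** in a family of tables if it belongs to an output but to no input.

**Lemma 5 (Discarding).** *Let $\Phi$ satisfy (N1)–(N3), and let $U$ be its set of unread qubits. By taking partial traces and deleting tables with quantum output, one obtains from $\Phi$ a QBN $\mathcal B$ with $(\!|\mathcal B|\!)=\sum_U\bigodot\Phi$. If $U=\emptyset$, then $\mathcal B=\Phi$.*

*Proof.* Let $T$ be the set of all qubits of $\Phi$. Those in $U$ lie in one scope, and the others in two. By (1),

$$\sum_U\bigodot\Phi=\mathsf S_T\Big(\delta_U\prod_{\phi\in\Phi}\phi\Big).\tag{3}$$

We argue by induction on $|T|$. If $U=\emptyset$, then (N4) holds and we are done.

Otherwise, let $q$ be the first qubit of $U$ in a fixed order on names, say $q\in\mathrm{out}(\phi)$. Only $\delta_q$ and $\phi$ depend on $q$ in (3). Carrying out the sum over $q$ replaces them by $\phi'=\sum_q\phi$.

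- If $\mathrm{out}(\phi)\ne\{q\}$, then $\phi'$ is a table with the same input and with output $\mathrm{out}(\phi)-\{q\}$. Replace $\phi$ by $\phi'$.
- If $\mathrm{out}(\phi)=\{q\}$, then $\phi'=\delta_J$ by (2), where $J$ is the set of input qubits of $\phi$. Delete $\phi$. Exactly the qubits of $J$ become unread, and they contribute the same factor $\delta_J$ to (3).

In either case the new family satisfies (N1)–(N3), has the same classical names and one qubit fewer, and gives the same value in (3). ∎

**From QBNs to quantum proof-nets.** We spell out the encoding sketched in [7] and verify it directly.

**Lemma 6 (Encoding).** *For every QBN $\mathcal B$, there is a closed qpn $\mathcal R_{\mathcal B}$ with the same tables, whose conclusions are the atoms $X^+$ for the classical nodes $X$ of $\mathcal B$.*

*Proof.* Create a box for each table, and cut its output against the root of a tree, chosen as follows.

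- If the output is $X^+$, add an axiom on $X$. Merge its input with all box inputs $X^-$ by a tree of c-nodes. The output of the axiom becomes a conclusion of the net.
- If the output $P$ is a tensor of qubits, each of them is an input of exactly one box, by (N1) and (N4). Assemble these inputs into $P^\perp$ by a tree of ⅋-nodes.

A tree with one leaf is just an edge. By (N1) and (N2), each box input is used exactly once, so the conclusions are as stated.

To check correctness, list the boxes in a topological order of $\mathcal B$. Immediately after each box, insert its cut, then the nodes of its tree from the root upwards, then its axiom if it has one. A box or a cut has just one edge to a later node, and an axiom has none. For a tree node, the edges to later nodes are its two premises.

The earliest node of any cycle has two edges of that cycle leading to later nodes. These must be the two premises of a c-node or ⅋-node. ∎

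**Soundness and Completeness.** We can now derive the theorem of [7].

**Theorem 7 (Completeness and Soundness).**

1. *Each QBN $\mathcal B$ determines a closed qpn $\mathcal R_{\mathcal B}$ such that $[\![\mathcal R_{\mathcal B}]\!]=(\!|\mathcal B|\!)$.*
2. *Each closed qpn $\mathcal R\vdash\Delta$ determines a QBN $\mathcal B_{\mathcal R}$ such that*
$$[\![\mathcal R]\!]=\sum_{\mathrm{Nm}(\mathcal R)-\mathrm{Nm}(\Delta)}(\!|\mathcal B_{\mathcal R}|\!).$$

*If no qubit is unread, the tables of $\mathcal B_{\mathcal R}$ are exactly those of $\mathcal R$. In particular, $\mathcal B_{\mathcal R_{\mathcal B}}=\mathcal B$.*

*Proof.* For 1, take the net of Lemma 6. The names absent from its conclusions are its qubits. Each lies in two tables, hence outside the scope of the product. The sum-out in Definition 1 therefore does nothing.

For 2, Corollary 4 allows us to apply Lemma 5 to $\Phi_{\mathcal R}$. Let $\mathcal B_{\mathcal R}$ be the resulting network. Since $\Delta$ mentions no qubit, the unread qubits all belong to $\mathrm{Nm}(\mathcal R)-\mathrm{Nm}(\Delta)$. Summing them out first in Definition 1 turns $\bigodot\Phi_{\mathcal R}$ into $(\!|\mathcal B_{\mathcal R}|\!)$, which gives the formula.

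The final assertions are the case $U=\emptyset$ of Lemma 5. ∎

Cut reduction does not change the tables. So when no qubit is unread, $\mathcal B_{\mathcal R}$ is the very network that [7] extracts from the normal form.

## 5 Conclusion and Related Work

Soundness comes down to a balance between dual connectives: along a causal loop, each branching ⅋-node has its own branching ⊗-node. This balance is visible in the net as given, so the net need not be rewritten. Quantum theory enters only through condition (2), when unread qubits are removed.

**Related work.** The definitions, the statement of the theorem and the encoding in Lemma 6 are due to Di Guardia, Ehrhard and Faggian [7]. They extend the correspondence for classical Bayesian networks in [8, 6], which is also developed through reduction and normal forms. Our check of the encoding is a direct instance of one direction of Laurent's polarized criterion [13].

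Following atom occurrences is an old idea. Wires are paths of the geometry of interaction [11], and are analogous to paths in logical flow graphs [2, 3]. Faggian, Pautasso and Vanoni [9] obtain Bayesian networks from the acyclic flow graphs of type derivations. The acyclicity of such paths in proof-nets is also well known, and is commonly derived from normalization, as in [1].

Counting edges and nodes of correctness graphs is a familiar tool too, notably for controlling their connected components [4, 10, 14, 5]. What we add is to apply the count to the subgraph visited by a hypothetical causal loop, pairing its forks across cuts. We have not found this argument in the literature.

## A Operations on Q-factors

These routine facts appear in [7]. We include their proofs to keep the paper self-contained.

Formula (1) follows by induction on any bracketing of the product. A qubit is summed at the step that brings its two factors together. No other factor depends on it, so distributivity moves this sum to the front.

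Sums and partial traces of positive operators are positive. For the product, fix the classical values and let $K$ be the set of shared qubits. Comparing entries gives

$$\phi\odot\psi=M(\phi\otimes\psi)M^\dagger,\qquad M=\mathrm{Id}\otimes\sum_{k\in\{0,1\}^K}\langle k|\otimes\langle k|\otimes\mathrm{Id},$$

where the two bras act on the two copies of $K$. The right-hand side is positive.

## B Wires and Compositionality

This appendix is not used in Theorem 7. It shows that wires also yield the compositionality equation of [7] for closed nets.

Partition the nodes of a qpn $\mathcal R\vdash\Delta$ into two parts $\mathcal R_1$ and $\mathcal R_2$, each taken with its incident edges. Let $\Delta_i$ list the labels of the edges of $\mathcal R_i$ that cross to the other part or are conclusions of $\mathcal R$. Define $[\![\mathcal R_i]\!]$ as in Definition 1, using $\Delta_i$.

**Proposition 8.** *If $\mathcal R$ is closed and $D=(\mathrm{Nm}(\Delta_1)\cup\mathrm{Nm}(\Delta_2))-\mathrm{Nm}(\Delta)$, then*

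$$[\![\mathcal R]\!]=\sum_D\big([\![\mathcal R_1]\!]\odot[\![\mathcal R_2]\!]\big).$$

*Proof.* The tracing in Corollary 4 can start from any occurrence of $a^-$, going down, or of $a^+$, going up. It always ends at the unique box producing $a$. The edges mentioning $a$ thus form a connected subgraph, so a name occurring in both parts occurs on a crossing edge.

Consequently, no name of $I_i=\mathrm{Nm}(\mathcal R_i)-\mathrm{Nm}(\Delta_i)$ occurs in the other part, and $\mathrm{Nm}(\mathcal R)-\mathrm{Nm}(\Delta)=I_1\uplus I_2\uplus D$. By (1) and distributivity, the sum-out of $I_i$ can be moved onto the product of the tables of $\mathcal R_i$. ∎

The proof applies to any qpn in which every name shared by the two parts occurs on a crossing edge. Some such hypothesis is needed. Let $\mathcal R_1$ be a fair coin $X$ cut against a weakening, and let $\mathcal R_2$ be a separate box with input $X^-$, output $Y^+$ and table $\psi$. The left-hand side is then $\psi/2$, while the right-hand side is $\psi$.
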